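\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[Random Reflections and Asymptotic Freeness]{Random Reflections,
Rectangular Matrices, and Asymptotic Freeness with Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speicher and Vargas showed that two collections of deterministic rectangular
matrices become asymptotically free, with amalgamation over an algebra of
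projections, when one of them is conjugated by a block diagonal Haar unitary.
We give a short proof of this theorem, in which the Haar unitary is multiplied
by the reflection in a single random vector. This hardly changes the normalized
trace of a centered alternating word, but it nearly reverses the sign of a
quadratic form which approximates that trace. The trace is therefore small.

The proof needs no Weingarten function, no partitions or cumulants, no Gaussian
model and no concentration of measure. As in the original theorem, the operator
norms of the matrices may be unbounded. The normalized traces are shown to
converge in $L^1$, and not only in expectation.
\end{abstract}

\maketitle

\section{Introduction}

Free probability applies to random matrices largely because of Voiculescu's
discovery \cite{V91,V98} that a random rotation makes two collections of large
matrices almost free. Matrices of several different sizes can be regarded as
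blocks of one large square matrix, and freeness is then replaced by freeness with
amalgamation over the algebra $\cD$ of block projections; this framework is due
to Benaych-Georges \cite{Be}. Speicher and Vargas \cite{SV} proved the theorem on
random rotations in this setting. It underlies their free deterministic
equivalents for models from wireless communications such as
\[
\Phi=\sum_{i}H_iU_iT_iU_i^*H_i^*,
\]
in which the $H_i$ and $T_i$ are deterministic and the $U_i$ are independent Haar
unitaries of different sizes.

The purpose of this paper is to show
\begin{itemize}
\item that the theorem of Speicher and Vargas follows, in full generality, from
the invariance of Haar measure under one random reflection,
\item and that the same argument controls the fluctuations of the traces, with no
additional step.
\end{itemize}

The earlier proofs known to us, for square or rectangular matrices, follow four
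routes. Voiculescu treats Gaussian matrices first and reaches the unitaries by
polar decomposition. Brown, Dykema and Jung \cite[Section 3]{BDJ} extended this
method, for matrices of bounded norm, to amalgamation over any finite dimensional
algebra. The second route, which is the one taken in \cite{SV}, uses the
asymptotics of the Weingarten function and identifies the leading terms of a sum
over pairs of permutations; see \cite{Xu,Co} and \cite[Lecture 23]{NiSp}. The
third avoids exact integration formulas, but still expands the trace into matrix
entries and estimates the contribution of each pattern of indices \cite{HLS,AF}.
The fourth differentiates the invariance of Haar measure to obtain
Schwinger--Dyson equations, and closes these equations by a concentration or
variance estimate; see \cite[Section 5.4]{AGZ} and \cite{PV,CGM}. This last route
is the closest to ours.

Our argument can be summarized in one line. Let $W$ be a centered alternating word
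of even length in deterministic matrices and in matrices rotated by a Haar unitary
$U$. Take an independent random unit vector $\xi$, and let $W'$ be the same word
with $U$ replaced by $(1-2\xi\xi^*)U$. Then
\begin{equation}\label{eq:idea}
\tr W\;\approx\;\tr W'\;\approx\;\xi^*W'\xi\;\approx\;-\,\xi^*W\xi
\;\approx\;-\tr W .
\end{equation}
The first step holds because $W-W'$ has small rank. The second and the fourth hold
because each of $W'$ and $W$ is independent of $\xi$. In the third, the reflection
at one end of the word gives the minus sign, while the reflections inside the word
split off shorter words, which are small by induction. The only moment we have to
compute is the variance of a quadratic form in random signs.

Several ingredients are borrowed. Estimating a trace with a vector of random signs
is Hutchinson's method \cite{Hu}. Random test vectors were used by Yang \cite{Ya}
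to prove asymptotic freeness in Gaussian models. Perturbing a Haar matrix in a few
random directions is familiar from Stein's method \cite{Me}, and reflections are
used in \cite{Lu} to generate a Haar matrix one direction at a time. Our
telescoping sum \eqref{eq:telescope} is a finite difference version of the
derivation behind the Schwinger--Dyson equations and Voiculescu's liberation
gradient \cite{V99}. The reduction to centered words is standard. What we
contribute is the comparison \eqref{eq:idea}, which to our knowledge is new even
for square matrices.

Section 2 fixes the notation and states the theorem, together with an estimate
for matrices of a fixed size. Section 3 contains the proofs of both.

\section{Freeness over an Algebra of Projections}

\subsection{Rectangular Spaces}

A \textit{rectangular probability space} is a von Neumann algebra $\cA$ with a
normal tracial state $\tau$ and with pairwise orthogonal projections
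$p_1,\dots,p_k$ of positive trace and sum $1$. We take $\tau$ to be faithful; this
can be arranged by passing to a quotient, which changes no moments. The
$\tau$-preserving conditional expectation onto
$\cD:=\operatorname{span}\{p_1,\dots,p_k\}$ is
\[
\bF(a)=\sum_{i=1}^k\frac{\tau(p_ia)}{\tau(p_i)}\,p_i ,
\]
and $a$ is \textit{centered} if $\bF(a)=0$. An element is \textit{simple} if
$a=p_iap_j$ for some $i,j$; this is how a rectangular matrix sits in a square one.

Two $*$-subalgebras containing $\cD$ are \textit{$\cD$-free} if every product of
centered elements, taken alternately from the two subalgebras, is centered. Two
collections of elements are $\cD$-free if the $*$-algebras which they generate
together with $\cD$ are.

Any two rectangular spaces with the same numbers $\tau(p_1),\dots,\tau(p_k)$ embed
as $\cD$-free subalgebras in a third one, by embeddings which preserve the trace
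and each $p_i$. This is the \textit{amalgamated free product} \cite{V85,Po}. We use
it only to provide a space for the limit, and it is the only result we quote.

On the side of matrices, let $P_1,\dots,P_k$ be deterministic, pairwise orthogonal
$N\times N$ projections with sum $1$ and ranks $N_1,\dots,N_k\geq1$. Their
dependence on $N$ is suppressed. For an $N\times N$ matrix $A$ we put
\[
\tr A=\frac1N\Tr A,\qquad \tr_iA=\frac1{N_i}\Tr(P_iA),\qquad
\bF_N(A)=\sum_{i=1}^k(\tr_iA)\,P_i .
\]
No expectation is included in these definitions. Note that
$\tr=\sum_i\frac{N_i}{N}\tr_i$ and that $\|\bF_N(A)\|\leq\|A\|$, where $\|\cdot\|$
is the operator norm.

\begin{definition}
A collection of random $N\times N$ matrices converges in $\cD$-distribution to a
collection in a rectangular space if its joint $*$-moments with $P_1,\dots,P_k$,
taken with respect to $\EE\circ\tr$, converge to the joint $*$-moments of the
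latter collection with $p_1,\dots,p_k$. Two collections are asymptotically
$\cD$-free if they converge jointly in $\cD$-distribution to two $\cD$-free
collections.
\end{definition}

\subsection{Randomly Rotated Matrices}

Let $\bU=U_1+\dots+U_k$, where the $U_i$ are independent, and $U_i$ is a Haar
unitary on the range of $P_i$ and zero on its orthogonal complement. Thus $\bU$ is
Haar distributed in the group of unitaries which commute with all the $P_i$.

\begin{theorem}[Speicher and Vargas \cite{SV}]\label{thm:main}
Let $k$ be fixed and assume that $N_i/N\to c_i>0$ for $i=1,\dots,k$. Let
\[
\cD_1^{(N)}=\{C_1^{(N)},\dots,C_r^{(N)}\}\qquad\text{and}\qquad
\cD_2^{(N)}=\{D_1^{(N)},\dots,D_s^{(N)}\}
\]
be collections of deterministic $N\times N$ matrices, each of which converges in
$\cD$-distribution. Then $\cD_1^{(N)}$ and $\bU\cD_2^{(N)}\bU^*$ are asymptotically
$\cD$-free.
\end{theorem}

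We assume neither a joint limit of $\cD_1^{(N)}$ and $\cD_2^{(N)}$ nor a bound on
the norms. In \cite{SV} the matrices are taken to be simple, which we will not
need. We will in fact prove that the normalized trace of every $*$-polynomial in
$\cD_1^{(N)}$, $\bU\cD_2^{(N)}\bU^*$ and the $P_i$ converges in $L^1$.

Call a deterministic matrix a \textit{fixed letter}, and a matrix $\bU B\bU^*$ with
$B$ deterministic a \textit{rotated letter}. Since $\bU$ commutes with the $P_i$,
the letters of either kind form a $*$-algebra containing the $P_i$, and for every
letter $X$ both $\|X\|$ and $\bF_N(X)$ are deterministic. A letter is
\textit{centered} if $\bF_N(X)=0$. An \textit{alternating word} of length $m$ is a
product $X_1\cdots X_m$ whose letters are alternately fixed and rotated, starting
with either kind.

\begin{proposition}\label{prop:estimate}
Let $0<c\leq1$ and suppose that $N_i\geq cN$ for all $i$. Then every alternating
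word of centered letters satisfies, for all $i$,
\[
\EE\,\bigl|\tr_i(X_1\cdots X_m)\bigr|\;\leq\;
\Bigl(\frac4c\Bigr)^m\sqrt{\frac{2}{cN}}\;\|X_1\|\cdots\|X_m\| .
\]
\end{proposition}

The same bound then holds for $\tr$, which is a convex combination of the $\tr_i$.

\begin{remark}
The rate is not optimal: for matrices of bounded norm, Weingarten calculus shows
that the expected trace is $O(N^{-2})$. Theorem \ref{thm:main} asserts no rate, and
any negative power of $N$ suffices to prove it.
\end{remark}

\section{Proof of the Asymptotic $\cD$-freeness}

We first deduce Theorem \ref{thm:main} from Proposition \ref{prop:estimate} by the
usual centering argument. Then we prove the proposition by making \eqref{eq:idea}
precise.

\subsection{Reduction to Centered Words}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Realize the limits of $\cD_1^{(N)}$ and $\cD_2^{(N)}$ as $\cD$-free collections in
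the amalgamated free product $(\cA,\tau)$. Consider non-commutative $*$-polynomials
$f$ in variables $x=(x_1,\dots,x_r)$, $y=(y_1,\dots,y_s)$ and $z=(z_1,\dots,z_k)$.
Write $f^{(N)}$ for the value of $f$ at $x=\cD_1^{(N)}$, $y=\bU\cD_2^{(N)}\bU^*$,
$z_i=P_i$, and $f^{(\infty)}$ for the corresponding element of $\cA$. Let $\cP_1$
consist of the polynomials in $x,z$, and $\cP_2$ of those in $y,z$. Their values
are fixed and rotated letters, respectively. By linearity it suffices to show that
\begin{equation}\label{eq:goal}
\tr\bigl(f_1^{(N)}\cdots f_m^{(N)}\bigr)\longrightarrow
\tau\bigl(f_1^{(\infty)}\cdots f_m^{(\infty)}\bigr)\quad\text{in }L^1
\qquad(f_1,\dots,f_m\in\cP_1\cup\cP_2).
\end{equation}

We use induction on $m$. The case $m=1$ is the hypothesis of the theorem. Let
$m\geq2$. If two neighbors lie in the same $\cP_\ell$, we merge them and are done.
This covers every product in which some factor is a linear combination of the
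$z_i$. Subtracting such a combination from each $f_j$, we may therefore assume that
the $f_j$ alternate between $\cP_1$ and $\cP_2$ and that $\bF(f_j^{(\infty)})=0$ for
all $j$. The right side of \eqref{eq:goal} is then $0$, by freeness.

Consider the centered letters
\[
X_j:=f_j^{(N)}-\bF_N\bigl(f_j^{(N)}\bigr)
=f_j^{(N)}-\sum_{i=1}^k\bigl(\tr_if_j^{(N)}\bigr)P_i .
\]
The deterministic numbers $\tr_if_j^{(N)}$ tend to $0$. Hence
$\tr(X_1\cdots X_m)$ differs from the left side of \eqref{eq:goal} by a linear
combination, with coefficients tending to $0$, of traces of products in which at
least one $f_j$ is replaced by some $z_i$. These traces converge in $L^1$, as we
have just seen, so the difference tends to $0$ in $L^1$.

Finally, the convergence of the moments of each collection gives
\[
\bigl\|f_j^{(N)}\bigr\|^{4m}\leq
N\tr\Bigl(\bigl(f_j^{(N)*}f_j^{(N)}\bigr)^{2m}\Bigr)=O(N).
\]
As $\|X_j\|\leq2\|f_j^{(N)}\|$, we get $\|X_1\|\cdots\|X_m\|=O(N^{1/4})$. For large
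$N$, Proposition \ref{prop:estimate} applies with $c=\frac12\min_ic_i$ and yields
$\EE|\tr(X_1\cdots X_m)|=O(N^{-1/4})$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Reflection in a Random Vector}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Put $\delta=\sqrt{2/(cN)}$. Call an alternating word $X_1\cdots X_m$
\textit{admissible} if all its letters have norm at most $1$ and are centered,
except that for $m\geq2$ the last letter need not be centered. Let $e_m$ be the
supremum of $\EE|\tr_iW|$ over all $i$ and all admissible words $W$ of length $m$.
By scaling, it is enough to show that $e_m\leq(4/c)^m\delta$. Clearly $e_1=0$. Fix
$i$ and an admissible word $W=X_1\cdots X_m$ with $m\geq2$.

\medskip
\noindent\textit{Odd length.} Here $X_1$ and $X_m$ are of the same kind, so
$\widetilde W=X_2\cdots X_{m-1}(X_mP_iX_1)$ is admissible of length $m-1$. Since
$\tr_iW=\frac N{N_i}\tr\widetilde W$, we obtain
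\begin{equation}\label{eq:odd}
e_m\leq c^{-1}e_{m-1}.
\end{equation}

\medskip
\noindent\textit{Even length.} Take an orthonormal basis $(v_\alpha)$ of the range
of $P_i$ and independent uniform signs $\varepsilon_\alpha=\pm1$, independent of
$\bU$. Define a unit vector, its quadratic form and its reflection by
\[
\xi=N_i^{-1/2}\sum_\alpha\varepsilon_\alpha v_\alpha,\qquad
\varphi(A)=\xi^*A\xi,\qquad R=1-2\xi\xi^* .
\]
Let $A$ be a deterministic contraction and $a_{\alpha\beta}=v_\alpha^*Av_\beta$. The
products $\varepsilon_\alpha\varepsilon_\beta$ with $\alpha<\beta$ are orthonormal,
so
\[
\EE\,|\varphi(A)-\tr_iA|^2
=\frac1{N_i^2}\sum_{\alpha<\beta}|a_{\alpha\beta}+a_{\beta\alpha}|^2
\leq\frac2{N_i^2}\sum_\beta\|Av_\beta\|^2\leq\delta^2 .
\]
By conditioning, it follows that
\begin{equation}\label{eq:probe}
\EE\,|\varphi(A)-\tr_iA|\leq\delta
\quad\text{for every random contraction $A$ independent of $\xi$.}
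\end{equation}

Let $W'$ be the word $W$ with $\bU$ replaced by $R\bU$. The matrix $R=R^*$ is a
unitary which commutes with $P_1,\dots,P_k$. Thus, whatever the value of $\xi$, the
conditional law of $R\bU$ is the law of $\bU$. \emph{So $W'$, like $W$, is
independent of $\xi$}, and \eqref{eq:probe} applies to both.

In $W'$ each rotated letter $X_j$ has become $RX_jR$. Since $m$ is even, exactly one
of $X_1$ and $X_m$ is rotated. Therefore
\[
W'=RV\quad\text{or}\quad W'=VR,\qquad\text{where }V=X_1RX_2R\cdots RX_m ,
\]
and in both cases $R\xi=-\xi$ gives $\varphi(W')=-\varphi(V)$. Removing the
reflections from $V$ one at a time, from left to right, we find
\begin{equation}\label{eq:telescope}
W-V=2\sum_{j=1}^{m-1}X_1\cdots X_j\,\xi\xi^*\,Y_j,
\qquad Y_j=X_{j+1}R\cdots RX_m ,
\end{equation}
where the $Y_j$ are contractions (and $Y_{m-1}=X_m$). Applying $\varphi$ gives
\begin{equation}\label{eq:sum}
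|\varphi(W)+\varphi(W')|=|\varphi(W-V)|
\leq2\sum_{j=1}^{m-1}|\varphi(X_1\cdots X_j)| .
\end{equation}
Moreover, $V-W'$ equals $2\xi\xi^*V$ or $2V\xi\xi^*$. Together with
\eqref{eq:telescope}, this writes $W-W'$ as a sum of $m$ matrices $2A\xi\xi^*B$ with
contractions $A,B$. Since $|\Tr(P_iA\xi\xi^*B)|=|\varphi(BP_iA)|\leq1$, we get
\begin{equation}\label{eq:difference}
|\tr_iW-\tr_iW'|\leq 2m/N_i\leq2m\delta .
\end{equation}

Now write
\begin{align*}
2\tr_iW={}&\bigl[\tr_iW-\tr_iW'\bigr]+\bigl[\tr_iW'-\varphi(W')\bigr]\\
&+\bigl[\varphi(W')+\varphi(W)\bigr]+\bigl[\tr_iW-\varphi(W)\bigr],
\end{align*}
and take expected absolute values. The four brackets are the four steps of
\eqref{eq:idea}. The first contributes at most $2m\delta$, by
\eqref{eq:difference}. The second and the fourth contribute at most $\delta$ each,
by \eqref{eq:probe}. For $j<m$ the word $X_1\cdots X_j$ is admissible and independent
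of $\xi$, so by \eqref{eq:sum} and \eqref{eq:probe} the third contributes at most
$2\sum_{j<m}(e_j+\delta)$. Altogether,
\begin{equation}\label{eq:even}
e_m\leq2m\delta+e_1+\dots+e_{m-1}.
\end{equation}

\medskip
For $K=4/c\geq4$ we have $2m+\sum_{j=1}^{m-1}K^j\leq\frac12K^m+\frac13K^m\leq K^m$.
Hence \eqref{eq:odd} and \eqref{eq:even} give $e_m\leq K^m\delta$ by induction.
\end{proof}

\begin{remark}
The distribution of $\bU$ entered only through its invariance under $R$. If the
$P_i$ are real, the basis $(v_\alpha)$ can be chosen real, and then $R$ is an
orthogonal matrix. The same proof therefore gives Theorem \ref{thm:main} and
Proposition \ref{prop:estimate} for independent Haar orthogonal blocks $U_i$.
\end{remark}

\end{document}
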